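\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\TT{\mathbb{T}}
\def\DD{\mathbb{D}}
\def\HH{\mathbb{H}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\cY{\mathcal{Y}}
\def\ta{\widetilde{\alpha}}
\def\hY{\widehat{Y}}
\def\IC{\mathrm{IC}}
\def\RHom{R\mathcal{H}om}
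\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{Deformations of Calabi--Yau varieties with non-isolated $k$-liminal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman and Laza, extending work of Rollenske and Thomas, found a topological relation of degree $k$ satisfied by the first-order deformations of a Calabi--Yau variety with isolated, weighted homogeneous, $k$-liminal hypersurface singularities. We prove such a relation for all $k$-liminal local complete intersections, with no homogeneity assumption and with singular locus of any dimension. The set of singular points is replaced by a reduced subscheme of the projectivized sheaf $T^1$, and the coefficients of the relation by sections of $\cO(k)$ on it. For projective families we also allow arbitrary canonical singularities on a closed subset, and leading terms of any order. For $k=1$ the relation is sufficient as well as necessary. For every $k\ge 2$ we show that there is no topological criterion: the existence of a strong first-order smoothing is not invariant under locally trivial deformations.
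\end{abstract}

\maketitle

\section*{Introduction}

A singular Calabi--Yau variety can fail to be smoothable even though each of its singularities is. The basic case is a nodal threefold. Here Friedman \cite{F} showed that a first-order smoothing exists exactly when the exceptional curves of a small resolution satisfy a homological relation with all coefficients nonzero. Rollenske and Thomas \cite{RT} discovered that in dimension $2k+1$ a first-order smoothing of the nodes again produces a relation, whose coefficients are now the $k$th powers of the smoothing parameters. These results lead to two questions. (1) For which singularities is there such a relation? (2) Does the topology decide whether a first-order smoothing exists?

The natural language for Question (1) is that of higher Du Bois and higher rational singularities. A hypersurface with minimal exponent $\ta$ is $k$-Du Bois if $\ta\ge k+1$ and $k$-rational if $\ta>k+1$, and there is a similar description for a local complete intersection (lci); see Theorem~\ref{known}. A variety is \textsl{$k$-liminal} if it is $k$-Du Bois but not $k$-rational. Thus some of its singular points may be $k$-rational. A node of dimension $2k+1$ is $k$-liminal. Throughout the paper, $k\ge1$.

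\begin{definition}
A \textsl{canonical Calabi--Yau variety} is a complete irreducible complex algebraic variety $Y$ with rational Gorenstein singularities and $\omega_Y\cong\cO_Y$. We put $n=\dim Y$ and fix a generator $\omega$ of $\omega_Y$. The space of first-order deformations is $\TT^1_Y=\Ext^1(\Omega^1_Y,\cO_Y)$, and $T^1_Y=\mathcal{E}xt^1(\Omega^1_Y,\cO_Y)$ is the corresponding sheaf. If $Y$ has isolated hypersurface singularities, a class $\theta\in\TT^1_Y$ is a \textsl{strong first-order smoothing} if it generates $T^1_Y$.
\end{definition}

The starting point of this paper is the main theorem of \cite{FL3}.

\begin{theorem}[Friedman--Laza]\label{FLthm}
Suppose that every singular point $x$ of the canonical Calabi--Yau variety $Y$ is an isolated, weighted homogeneous, $k$-liminal hypersurface singularity. Let $L_x$ be its link and let $\varepsilon_x$ span the line $\Gr_F^{n-k}H^n(L_x)$. Let $\hY$ be a log resolution and $\varphi\colon H^n(L_x)\to H^{n+1}(\hY)$ the natural map. There are constants $c_x\neq0$ such that
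$$\sum_x c_x\lambda_x^k\varphi(\varepsilon_x)=0$$
whenever the $\lambda_x\in T^1_{Y,x}/\mathfrak{m}_xT^1_{Y,x}\cong\C$ are induced by a class in $\TT^1_Y$.
\end{theorem}

The proof is a calculation on a weighted blowup, and Friedman and Laza ask whether weighted homogeneity can be dropped. For $k=1$ it can, and the relation is then also sufficient \cite{FL1}. Later work of Tenie \cite{T}, Imagi \cite{I} and Wuebben \cite{W} extends this linear theory to further classes of isolated singularities. However, liminal singularities are often not isolated. For instance, a general determinantal Calabi--Yau hypersurface is $1$-liminal and singular in codimension $3$, and a general Pfaffian one is $2$-liminal and singular in codimension $5$.

We extend Theorem~\ref{FLthm} to all $k$-liminal local complete intersections. This requires substitutes for the set of singular points and for the links.

\begin{definition}\label{defLambda}
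Let $Y$ have $k$-Du Bois lci singularities. Write $Y$ locally as $\{f_1=\dots=f_r=0\}$, of codimension $r$ in a smooth variety $X$. The hypersurface $Y'\subseteq X\times\PP^{r-1}$ defined by $g=\sum y_if_i$ has singular locus $\PP(T^1_Y)=\Proj\Sym T^1_Y$. Let
$$\Lambda=\{\xi\in\PP(T^1_Y):\ta_\xi(g)=k+r\},$$
with its \emph{reduced} structure. It is closed, does not depend on the equations, and maps onto the locus where $Y$ is not $k$-rational (Lemma~\ref{welldef}). A class $\theta$ in $\TT^1_Y$ or in $H^0(Y;T^1_Y)$ induces a section $\lambda(\theta)\in H^0(\Lambda;\cO_\Lambda(1))$.
\end{definition}

In place of the links we use the mixed Hodge module $\cC_Y$ which is the cokernel of the natural map from the intersection complex $\IC_Y$ to the dual of $\Q_Y[n]$. It comes with a coboundary map
$$\partial\colon H^0(Y;\cC_Y)\to IH^{n+1}(Y),$$
which depends only on the topology of $Y$. For isolated singularities this is the natural map $\bigoplus_xH^n(L_x)\to H^{n+1}(Y)$. Our main result is the following.

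\begin{theorem}\label{main}
Let $Y$ be a canonical Calabi--Yau variety with $k$-liminal lci singularities.
\begin{enumerate}
\item[\rm(i)] We have $F^{n-k+1}H^0(Y;\cC_Y)=0$, and $\omega$ determines an isomorphism
$$H^0(\Lambda;\cO_\Lambda(k))\cong F^{n-k}H^0(Y;\cC_Y).$$
Let $\varphi\colon H^0(\Lambda;\cO_\Lambda(k))\to IH^{n+1}(Y)$ be the resulting restriction of $\partial$.
\item[\rm(ii)] For all $\theta_1,\dots,\theta_k\in\TT^1_Y$,
$$\varphi\big(\lambda(\theta_1)\cdots\lambda(\theta_k)\big)=0.$$
\item[\rm(iii)] If $k=1$, or if $Y$ is a complete intersection in projective space, then these products span $\Ker\varphi$.
\end{enumerate}
\end{theorem}

Since $\Lambda$ is reduced, $\lambda(\theta)^k$ is a nontrivial relation as soon as $\lambda(\theta)\ne0$. For isolated hypersurface singularities, $\Lambda$ is the set of $k$-liminal points and $\lambda(\theta)=(\lambda_x)$, so we obtain Theorem~\ref{FLthm} without weighted homogeneity (Remark~\ref{compare}). A form of (ii) holds without the lci hypothesis (Theorem~\ref{relation}), but in that generality we do not determine when the relation is nontrivial.

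In Definition~\ref{full} we introduce \textsl{full} sections of $\cO_\Lambda(k)$, which play the role of relations with all coefficients nonzero. If $\lambda(\theta)^k$ is full, then every algebraic deformation in the direction $\theta$ has $k$-rational nearby fibers (Proposition~\ref{strong}). This gives the following extension of Friedman's theorem.

\begin{theorem}\label{introone}
Let $Y$ be a projective canonical Calabi--Yau variety with $1$-liminal lci singularities and $H^2(Y;\cO_Y)=0$. If $\Ker\varphi$ contains a full section, then $Y$ deforms to a variety with $1$-rational singularities. The converse holds if every singularity of $Y$ is analytically the product of a manifold and a threefold node.
\end{theorem}

For an actual family, no hypothesis is needed away from the singularities that one wants to study, and the family may be trivial to first order.

\begin{theorem}\label{introopen}
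Let $Y$ be any canonical Calabi--Yau variety and let $\cY\to\Delta$ be a projective deformation of $Y$ over a disk with coordinate $t$. Let $Y^\circ\subseteq Y$ be a Zariski open set with $k$-Du Bois lci singularities. Suppose that along $Y^\circ$ the family is locally trivial modulo $t^m$, which is automatic for $m=1$, and let $\theta\in H^0(Y^\circ;T^1_Y)$ be its term of order $m$. Then $\varphi(\lambda(\theta)^k)=0$ in $IH^{n+1}(Y^\circ)$.
\end{theorem}

By Theorem~\ref{main}(iii), the map $\varphi$ settles Question (2) for $k=1$. For all other $k$ the answer is negative, already in the setting of Theorem~\ref{FLthm}.

\begin{theorem}\label{nocriterion}
For every $k\ge2$ there is a locally trivial family $Y_s$, $s\in\Delta$, of projective canonical Calabi--Yau varieties, each with a single weighted homogeneous $k$-liminal hypersurface singularity, such that $Y_s$ has a strong first-order smoothing if and only if $s\ne0$. Moreover, $Y_0$ is smoothable and satisfies $\varphi=0$.
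\end{theorem}

We do not obtain a general criterion for smoothability by families with singular total space. Example~\ref{lastex} shows that such a smoothing need not produce any relation.

As in \cite{RT} and \cite{FL3}, the relation comes from the Yukawa product $\theta_1\cdots\theta_k$. We form this product on the smooth locus and extend it by a depth argument, so that no explicit resolution is needed. The main work is to identify its local contribution with $\lambda(\theta_1)\cdots\lambda(\theta_k)$. We rely on the description of the Hodge filtration on local cohomology in \cite{MP,CDMO,CDM}, and the use of the hypersurface $Y'$ follows \cite{CDMO,D}. The module $\cC_Y$ is dual to the defect object of Park and Popa \cite{PP}; see also \cite{DOR}. For hypersurfaces, the structure of $\Lambda$ was studied by Schnell--Yang \cite{SY} and Park \cite{P}. For nodal hypersurfaces, Theorem~\ref{main}(iii) is the converse proved in \cite{RT}.

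The paper is organized as follows. Section~\ref{s1} recalls the Hodge theory that we need. Section~\ref{s2} constructs the local map of degree $k$ and computes its kernel. Theorem~\ref{main} is proved in \S\ref{ss31}, Theorems~\ref{introone} and~\ref{introopen} in \S\ref{ss32}, and Theorem~\ref{nocriterion} in \S\ref{ss33}.

\section{Preliminaries}\label{s1}

\subsection{Mixed Hodge modules}
Let $Y$ be an irreducible variety of dimension $n$ with singular locus $Z$, and let $j\colon U=Y-Z\to Y$ be the inclusion. Cohomology groups have complex coefficients. We describe a mixed Hodge module $\cN$ on $Y$ by its filtered \emph{right} $\cD$-module on a smooth variety $X$ in which $Y$ is locally embedded. The following facts are due to Saito \cite{S1,S2}.

\begin{enumerate}
\item[(H1)] Morphisms are strict for $F$ and $W$, and $F_p(\cN(m))=F_{p-m}\cN$. If $\cN$ is pure of weight $w$, then $\DD\cN\cong\cN(w)$. If $\pi$ is proper and $\cN$ has weights $\le w$ (resp.\ $\ge w$), then $\cH^i\pi_*\cN$ has weights $\le w+i$ (resp.\ $\ge w+i$).
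\item[(H2)] The complex $\Gr^F_p\DR\cN=[\cdots\to\Gr^F_{p-1}\cN\otimes T_X\to\Gr^F_p\cN]$, ending in degree $0$, defines an exact functor to $D^b_{\rm coh}(Y)$, compatible with duality. If $Y$ is complete, then $\Gr_F^pH^i(Y;\cN)=\HH^i(Y;\Gr^F_{-p}\DR\cN)$.
\item[(H3)] If $\pi$ is projective and $F_{p-1}\cN=0$, then $F_p\cH^i\pi_*\cN=R^i\pi_*F_p\cN$.
\item[(H4)] If $\cN$ is supported on $\{h=0\}$, then $hF_p\cN\subseteq F_{p-1}\cN$ \cite[3.2.6]{S1}.
\end{enumerate}

Define $\cK_Y$, $\cM_Y$ and $\cC_Y$ by the exact triangles
$$\cK_Y\to\Q^H_Y[n]\to\IC_Y\xrightarrow{+1},\qquad \IC_Y\to\cM_Y\to\cC_Y\xrightarrow{+1},$$
where the second is obtained from the first by applying $\DD(\cdot)(-n)$. The complex $\cC_Y$ is supported on $Z$, lies in degrees $\ge0$, and has weights $>n$ \cite[4.5]{S2}. Write $G_p=\Gr^F_{p-n}\DR$. The comparison with the Du Bois complex \cite{S4} and duality give, for $Y$ Cohen--Macaulay,
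\begin{equation}\label{GM}
G_p(\cM_Y)\cong\RHom(\underline\Omega^p_Y,\omega_Y)[p],\qquad G_p(\cM_Y)|U=\Omega_U^{n-p}[p].
\end{equation}

\begin{definition}
The variety $Y$ satisfies \textsl{condition $(A_k)$} if it has rational Gorenstein singularities, $\operatorname{codim}Z\ge k+2$, the complex $\underline\Omega^k_Y$ is a sheaf in degree $0$, and $G_p(\cC_Y)=0$ for $p<k$.
\end{definition}

The last requirement is condition $D_{k-1}$ of \cite{PP}. Hence $(A_k)$ holds for Gorenstein varieties, not necessarily lci, which are $k$-Du Bois and $(k-1)$-rational in the sense of \cite{SVV}; see the preliminaries of \cite{P}. Under $(A_k)$ we set
$$\cQ_Y=F_{k-n}\cH^0\cC_Y.$$

\begin{lemma}\label{depth}
Suppose that $Y$ satisfies $(A_k)$.
\begin{enumerate}
\item[\rm(i)] $G_k(\cC_Y)$ lies in degrees $\ge0$ and $\cH^0G_k(\cC_Y)=\cQ_Y$. If $Y$ is complete, then $F^{n-k+1}H^0(Y;\cC_Y)=0$ and $F^{n-k}H^0(Y;\cC_Y)=H^0(Y;\cQ_Y)$.
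\item[\rm(ii)] Restriction to $U$ gives isomorphisms
$$\HH^0(Y;G_k(\cM_Y))\cong H^k(U;\Omega_U^{n-k}),\quad \cH^0G_k(\cM_Y)\cong R^kj_*\Omega_U^{n-k},\quad \TT^1_Y\cong H^1(U;T_U).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $F_{p-1-n}\cH^i\cC_Y=0$ for all $i$, then (H2) gives $\cH^iG_p(\cC_Y)=F_{p-n}\cH^i\cC_Y$. By induction on $p$, this applies for all $p\le k$. The assertion for complete $Y$ follows from (H2).

(ii) Since $Y$ is Cohen--Macaulay, $R\underline\Gamma_Z\omega_Y$ lies in degrees $\ge k+2$. The same is then true of $R\underline\Gamma_Z\RHom(\mathcal F,\omega_Y)=\RHom(\mathcal F,R\underline\Gamma_Z\omega_Y)$ for every coherent sheaf $\mathcal F$. So, on every open subset of $Y$, restriction to $U$ is an isomorphism on $\Ext^i(\mathcal F,\omega_Y)$ for $i\le k$. Apply this to $\mathcal F=\underline\Omega^k_Y$, using \eqref{GM}, and to $\mathcal F=\Omega^1_Y\otimes\omega_Y$.
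\end{proof}

Whether or not $Y$ is complete, we define $\varphi$ to be the composition
$$H^0(Y;\cQ_Y)=\HH^0(Y;F_{k-n}\DR\cC_Y)\to H^0(Y;\cC_Y)\xrightarrow{\partial}IH^{n+1}(Y).$$

\subsection{Local complete intersections}
Suppose that $Y$ is an lci of codimension $r$ in the smooth variety $X$, with ideal $I$ and normal bundle $N$. Then $\cK_Y$, $\cM_Y$ and $\cC_Y$ are single mixed Hodge modules, $\IC_Y=W_n\cM_Y$, and the $\cD$-module underlying $\cM_Y$ is $\cH^r_Y(\omega_X)$ \cite[\S2]{CDM}. Since this module corresponds to the dual of $\C_Y[n]$, its endomorphisms are scalars. Let $E_p\subseteq\cM_Y$ be the subsheaf killed by $I^{p+1}$, so that $E_0=\omega_Y$.

In local coordinates $x$ and with local equations $f_i$, put
$$\delta_\beta=(-1)^{|\beta|}\beta!\left[\frac{dx}{f_1^{\beta_1+1}\cdots f_r^{\beta_r+1}}\right],\qquad\beta\in\mathbb{Z}_{\ge0}^r.$$
Vector fields act by the Lie derivative, which is minus the right action, and
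\begin{equation}\label{delta}
f_i\delta_\beta=-\beta_i\delta_{\beta-e_i},\qquad \partial_{x_l}\delta_\beta=\sum_i\frac{\partial f_i}{\partial x_l}\delta_{\beta+e_i}.
\end{equation}
The first relations present $\cM_Y$ as an $\cO_X$-module, since it is the direct limit of the modules $\cO_X/(f_1^{\beta_1+1},\dots,f_r^{\beta_r+1})$. If $y_1,\dots,y_r$ is the basis of $N$ dual to the $f_i$, then $\delta_0\otimes y^\beta\mapsto\delta_\beta$ defines an isomorphism
\begin{equation}\label{grE}
\omega_Y\otimes\Sym^pN\cong E_p/E_{p-1}.
\end{equation}
It is independent of the choices, because up to a constant it comes from the perfect pairing $I^p/I^{p+1}\otimes E_p/E_{p-1}\to E_0$.

We use the following results on the minimal exponent $\ta(Y)$ of $Y\subseteq X$.

\begin{theorem}\label{known}
With the above notation, for every $p\ge0$:
\begin{enumerate}
\item[\rm(i)] $Y$ is $p$-Du Bois $\iff$ $\ta(Y)\ge p+r$ $\iff$ $F_{i-n}\cM_Y=E_i$ for all $i\le p$. In this case $\operatorname{codim}Z\ge2p+1$ \cite[Theorem F, Corollary 3.40]{MP}, \cite[Theorem 1.3]{CDMO}.
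\item[\rm(ii)] $Y$ is $p$-rational $\iff$ $\ta(Y)>p+r$ $\iff$ $F_{p-n}\IC_Y=E_p$ \cite[Theorems 1.1, 1.4]{CDM}.
\item[\rm(iii)] If $I=(f_1,\dots,f_r)$, then $\ta(Y)$ is the minimal exponent of the hypersurface $Y'\subseteq X\times\PP^{r-1}$ of Definition~\ref{defLambda} \cite[Theorem 1.1]{CDMO}.
\item[\rm(iv)] The local minimal exponent does not increase on restriction to a smooth hypersurface of $X$ meeting $Y$ properly \cite[Theorem 1.2]{CDMO}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lci}
Let $Y$ be a $k$-Du Bois lci. Then $Y$ satisfies $(A_k)$, we have $E_{k-1}\subseteq\IC_Y$, and the projection $\cM_Y\to\cC_Y$ induces a surjection
$$\rho\colon\omega_Y\otimes\Sym^kN=E_k/E_{k-1}\to\cQ_Y.$$
The support of $\cQ_Y$ is the locus where $Y$ is not $k$-rational. Finally, $F_{k-n}\cK_Y=0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{known}, $Y$ is $(k-1)$-rational and $F_{k-1-n}\IC_Y=E_{k-1}=F_{k-1-n}\cM_Y$. Thus $F_{k-1-n}\cC_Y=0$ and $\cQ_Y=E_k/F_{k-n}\IC_Y$. As $2k+1\ge k+2$, this gives everything but the last statement. The weights of $\cK_Y$ are $n-i$ with $i\ge1$, and $\Gr^W_{n-i}\cK_Y\cong(\Gr^W_{n+i}\cC_Y)(i)$ by (H1). Hence $F_{k-n}\Gr^W_{n-i}\cK_Y=F_{k-n-i}\Gr^W_{n+i}\cC_Y=0$.
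\end{proof}

\begin{lemma}\label{welldef}
The set $\Lambda$ of Definition~\ref{defLambda} is closed and independent of the presentation of $Y$. Its image in $Y$ is the locus where $Y$ is not $k$-rational.
\end{lemma}

\begin{proof}
The singular locus of $Y'$ is defined by $f_i=0$ and $\sum y_i\,df_i=0$. This is $\PP(T^1_Y)$, because $T^1_Y$ is the cokernel of $T_X|Y\to N$. By Theorem~\ref{known}, $Y'$ is $(k+r-1)$-Du Bois, $\Lambda$ is the closed set where it is not $(k+r-1)$-rational, and the image of $\Lambda$ is as claimed.

Any two presentations of an analytic germ are related by coordinate changes, invertible changes of generators, and the addition of a variable $x_0$ together with the equation $x_0=0$. The first two operations do not change $Y'$ up to isomorphism. The third replaces $g$ by $g+x_0y_0$. It raises $r$ by one, and it raises $\ta_\xi(g)$ by one by the Thom--Sebastiani theorem \cite[Theorem 0.8]{S3}.
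\end{proof}

\section{Local calculations}\label{s2}

\subsection{The map of degree $k$}
In this section $Y$ need not be complete or Calabi--Yau. Assume $(A_k)$. Restricting deformations to $U$ gives $T^1_Y\to R^1j_*T_U$. Cup product combined with wedge product is symmetric on $R^1j_*T_U$, and $\omega_U\otimes\bigwedge^kT_U=\Omega_U^{n-k}$. So Lemma~\ref{depth} gives a canonical $\cO_Y$-linear map
\begin{equation}\label{mu}
\mu\colon\omega_Y\otimes\Sym^kT^1_Y\to R^kj_*\Omega_U^{n-k}\cong\cH^0G_k(\cM_Y)\to\cH^0G_k(\cC_Y)=\cQ_Y.
\end{equation}
The goal of this section is the following description of $\mu$.

\begin{theorem}\label{local}
Let $Y$ be a $k$-Du Bois lci and let $\pi\colon\Lambda\to Y$ be the projection. Then $\mu$ and the restriction map $\omega_Y\otimes\Sym^kT^1_Y\to\omega_Y\otimes\pi_*\cO_\Lambda(k)$ are surjective and have the same kernel. Hence there is a canonical isomorphism
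$$\cQ_Y\cong\omega_Y\otimes\pi_*\cO_\Lambda(k),$$
under which $\mu(\omega\otimes\theta_1\cdots\theta_k)=\omega\otimes\lambda(\theta_1)\cdots\lambda(\theta_k)$ for local sections $\omega$ and $\theta_i$.
\end{theorem}

We first express $\mu$ in terms of local cohomology. The sheaf $\Sym^kT^1_Y$ arises in the same way in \cite[Theorem 1.5]{CDM}.

\begin{lemma}\label{koszul}
Let $Y\subseteq X$ be a $k$-Du Bois lci. The composition of $\mu$ with the surjection $\omega_Y\otimes\Sym^kN\to\omega_Y\otimes\Sym^kT^1_Y$ is a nonzero constant multiple of $\rho$.
\end{lemma}

\begin{proof}
Let $\cA^p$ be the $p$th symmetric power of the complex $[T_X|Y\to N]$:
$$\cA^p=\Big[\textstyle\bigwedge^pT_X|Y\to\bigwedge^{p-1}T_X\otimes N\to\cdots\to\Sym^pN\Big],$$
in degrees $-p,\dots,0$. Then $\cH^0\cA^p=\Sym^pT^1_Y$. By Theorem~\ref{known}(i), \eqref{delta} and \eqref{grE}, we have $G_k(\cM_Y)\cong\omega_Y\otimes\cA^k$, and the map from its last term to $\cQ_Y$ is $\rho$.

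On $U$, the map $T_X|U\to N$ is surjective with kernel $T_U$. So the inclusion of $\bigoplus_p\bigwedge^pT_U[p]$ in $\bigoplus_p\cA^p|U$ is a quasi-isomorphism of differential graded algebras. The restriction maps $\cH^0\cA^p\to R^pj_*\bigwedge^pT_U$ therefore take products to cup products, up to a sign depending only on the degrees. For $p=1$ this map is, up to sign, the restriction of deformations to $U$. For $p=k$, after tensoring with $\omega_Y$, it is the isomorphism of Lemma~\ref{depth}(ii) up to a nonzero constant. Indeed, the identification of $\cH^r_U(\omega_X)$ with the direct image of the simple $\cD$-module $\omega_U$ is unique up to a scalar. Comparing with \eqref{mu} proves the lemma.
\end{proof}

\subsection{Hypersurfaces}
The next lemma is essentially known; Park proves more strongly that $\Lambda$ is Du Bois in this case \cite[Theorem E]{P}. We include the short argument.

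\begin{lemma}\label{hyp}
If $Y$ is a $k$-Du Bois hypersurface in $X$, then the map $\omega_X((k+1)Y)\to E_k\to\cQ_Y$ induces an isomorphism $\omega_X((k+1)Y)|\Lambda\cong\cQ_Y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lci}, $\cQ_Y$ has support $\Lambda$ and is locally generated by one section $s$. We must show that the annihilator of $s$ is a radical ideal. Suppose that $h^ms=0$. Then $s$ lies in the submodule $\cN\subseteq\cC_Y$ of sections supported on $\{h=0\}$. This is a mixed Hodge submodule, being the kernel of $\cC_Y\to\cC_Y[h^{-1}]$. By strictness $s\in F_{k-n}\cN$, so by (H4) we get $hs\in F_{k-1-n}\cN=0$.
\end{proof}

\subsection{Higher codimension}

\begin{proof}[Proof of Theorem~\ref{local}]
The assertion is local. We may assume that $X$ is affine with \'etale coordinates $x$, that $I=(f_1,\dots,f_r)$, and, after adding a variable, that $r\ge2$. Let $\pi\colon X'=X\times\PP^{r-1}\to X$ be the projection. The hypersurface $Y'=\{g=0\}$ has dimension $n'=n+2r-2$ and is $k'$-Du Bois, where $k'=k+r-1$.

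Let $\cL$ be the direct image on $X'$ of $\Q^H_{X'-Y'}[n'+1](r)$. Its $\cD$-module is $\omega_{X'}(*Y')$. With $\cW=W_n\cL$ and $\cC'=\cC_{Y'}(r-1)$, there are exact sequences
\begin{gather*}
0\to\Q^H_{X'}[n'+1](r)\to\cW\to\IC_{Y'}(r-1)\to0,\\
0\to\cW\to\cL\to\cC'\to0.
\end{gather*}
Note that $k-n-(r-1)=k'-n'$. So Lemmas~\ref{lci} and~\ref{hyp}, applied to $Y'$ and $k'$, give
\begin{equation}\label{primed}
F_{k-1-n}\cC'=0,\qquad F_{k-n}\cC'=\omega_{X'}((k+r)Y')|\Lambda,\qquad F_{k-n}\big(\cK_{Y'}(r-1)\big)=0.
\end{equation}

\smallskip\noindent\emph{Step 1: $\cC_Y$ embeds in $\cH^0\pi_*\cC'$.}
The map $X'-Y'\to X-Y$ is a bundle with fiber $\mathbb{A}^{r-1}$. Hence $\pi_*\cL$ is the direct image on $X$ of $\Q^H_{X-Y}[n+r][r-1](r)$. It follows that $\cH^0\pi_*\cL\cong\cM_Y$ and $\cH^1\pi_*\cL=0$. We obtain an exact sequence
$$\cH^0\pi_*\cW\to\cM_Y\to\cH^0\pi_*\cC'\to\cT\to0,\qquad\cT=\cH^1\pi_*\cW.$$
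The first term has weights $\le n$ and the third has weights $>n$. Thus the image of the first map is $W_n\cM_Y=\IC_Y$, and we have an exact sequence
\begin{equation}\label{CT}
0\to\cC_Y\to\cH^0\pi_*\cC'\to\cT\to0.
\end{equation}
In particular, $\cT$ is supported on $Z$.

\smallskip\noindent\emph{Step 2: $F_{k-n}\cT=0$.}
Call a mixed Hodge module on $X$ smooth if its perverse sheaf is a shifted local system on all of $X$. Smooth modules are closed under subquotients and extensions, and all the $\cH^i\pi_*\Q^H_{X'}$ are smooth. The fibers of $Y'\to X$ are $\PP^{r-2}$ over $X-Y$ and $\PP^{r-1}$ over $Y$. So the powers of the hyperplane class give an exact triangle of constructible complexes
$$\bigoplus_{i=0}^{r-2}\Q_X[n'-2i]\to R\pi_*\Q_{Y'}[n']\to\Q_Y[n]\xrightarrow{+1}.$$
As $\Q_Y[n]$ is perverse, $\cH^1\pi_*\Q^H_{Y'}[n']$ is smooth as well. Therefore both maps
$$\cT\to\cH^1\pi_*\IC_{Y'}(r-1)\to\cH^2\pi_*\cK_{Y'}(r-1)$$
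have smooth kernels. The kernel of their composition is smooth and supported on $Z$, hence zero. By \eqref{primed} and (H3), $F_{k-n}$ of the last module vanishes, and so $F_{k-n}\cT=0$.

Applying $F_{k-n}$ to \eqref{CT} and using (H3) again, we get an isomorphism
\begin{equation}\label{iso}
\cQ_Y\cong\pi_*\big(\omega_{X'}((k+r)Y')|\Lambda\big)\cong\pi_*\cO_\Lambda(k).
\end{equation}
Here a form $h(y)$ of degree $k$ corresponds to $h\,dx\wedge\sigma/g^{k+r}$, where $\sigma$ is the standard generator of $\omega_{\PP^{r-1}}(r)$.

\smallskip\noindent\emph{Step 3: under \eqref{iso}, $\rho$ is restriction to $\Lambda$.}
Since $X'-Y'$ is affine, $\cH^0\pi_*\cL$ is the quotient of $\pi_*\omega_{X'}(*Y')$ by the forms which are exact along the fibers. It is spanned over $\cO_X$ by the classes
$$\eta_\beta=(-1)^{|\beta|}(|\beta|+r-1)!\left[\frac{y^\beta\,dx\wedge\sigma}{g^{|\beta|+r}}\right].$$
These satisfy the relations \eqref{delta}. The second relation follows by differentiating. For the first, recall that $(\partial h/\partial y_i)\sigma$ is exact if $h$ is homogeneous of degree $1-r$ in $y$. Taking $h=y^\beta/g^{|\beta|+r-1}$ gives $f_i\eta_\beta=-\beta_i\eta_{\beta-e_i}$.

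Thus $\delta_\beta\mapsto\eta_\beta$ defines a surjection of $\cD$-modules $\cM_Y\to\cH^0\pi_*\cL$. The two modules are isomorphic by Step 1, and the endomorphisms of $\cM_Y$ are scalars. So this surjection is a nonzero multiple of the isomorphism in Step 1. For $|\beta|=k$, the form defining $\eta_\beta$ is a section of $\omega_{X'}((k+r)Y')$, and its image in $F_{k-n}\cC'$ is its restriction to $\Lambda$. Hence \eqref{iso} takes $\rho(\delta_0\otimes y^\beta)$ to $c\,y^\beta|\Lambda$, with $c\ne0$ independent of $\beta$. Since $\rho$ is surjective, the theorem follows from Lemma~\ref{koszul}.
\end{proof}

\begin{remark}
At an isolated singular point $x$, Theorem~\ref{local} gives $\dim\Gr_F^{n-k}H^n(L_x)=h^0(\Lambda_x;\cO(k))$. For a $k$-liminal hypersurface this number is $1$, which is the theorem of Dimca--Saito used in \cite{FL3}. For the cone over a smooth intersection of two quadrics in $\PP^{2k+3}$, we have $\Lambda_x=\PP^1$. The number is then $k+1$, the genus of the associated hyperelliptic curve.
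\end{remark}

\section{Global results}\label{s3}

\subsection{First-order deformations}\label{ss31}
We begin with the relation itself, which does not require $Y$ to be an lci.

\begin{theorem}\label{relation}
Let $Y$ be a canonical Calabi--Yau variety satisfying $(A_k)$. There is an exact sequence
$$H^k(U;\Omega^{n-k}_U)\to H^0(Y;\cQ_Y)\xrightarrow{\varphi}IH^{n+1}(Y).$$
For all $\theta_1,\dots,\theta_k\in\TT^1_Y$, the section $\mu(\omega\otimes\theta_1\cdots\theta_k)$ lies in $\Ker\varphi$. If $k=1$, every element of $\Ker\varphi$ has this form.
\end{theorem}

\begin{proof}
Consider the exact sequence of mixed Hodge structures
\begin{equation}\label{les}
IH^n(Y)\to H^0(Y;\cM_Y)\to H^0(Y;\cC_Y)\xrightarrow{\partial}IH^{n+1}(Y).
\end{equation}
By strictness and Lemma~\ref{depth}(i), $\Ker\varphi$ is the image of $F^{n-k}H^0(Y;\cM_Y)$. Since $F^{n-k+1}H^0(Y;\cC_Y)=0$, it is also the image of
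$$\Gr_F^{n-k}H^0(Y;\cM_Y)=\HH^0(Y;G_k(\cM_Y))\cong H^k(U;\Omega_U^{n-k}).$$
This gives the exact sequence. The classes $\theta_i|U\in H^1(U;T_U)$ have a product in $H^k(U;\bigwedge^kT_U)$. By \eqref{mu}, its contraction with $\omega$ maps to $\mu(\omega\otimes\theta_1\cdots\theta_k)$. For $k=1$, we have $\TT^1_Y\cong H^1(U;\Omega_U^{n-1})$ by Lemma~\ref{depth}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) follows from Lemmas~\ref{depth} and~\ref{lci} and Theorem~\ref{local}. Part (ii) and the case $k=1$ of (iii) then follow from Theorem~\ref{relation}.

Let $Y$ be a complete intersection in $X=\PP^{n+r}$. Then $H^i(Y;\cO_Y(a))=0$ for $0<i<n$ and all $a$, and $2k<n$ by Theorem~\ref{known}(i). For $1\le i\le k$, the exterior powers of the Euler sequence give injections
$$H^i(Y;\textstyle\bigwedge^iT_X(a)|Y)\hookrightarrow H^{i+1}(Y;\bigwedge^{i-1}T_X(a)|Y)\hookrightarrow\cdots\hookrightarrow H^{2i}(Y;\cO_Y(a))=0.$$
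As $N$ is a sum of bundles $\cO_Y(a)$, the term of $\cA^k\cong G_k(\cM_Y)$ in degree $-i$ has vanishing $H^i$. Hence $H^0(Y;\Sym^kN)$ surjects onto $\HH^0(Y;G_k(\cM_Y))$, and so onto $\Ker\varphi$. By projective normality, $H^0(Y;\Sym^kN)$ is spanned by products of sections of $N$, that is, of embedded first-order deformations.
\end{proof}

\begin{remark}\label{compare}
(i) In the lci case the relation can be read on $Y$ or on a resolution $\hY$. Since $F_{k-n}\cK_Y=0$, we have $F^{n-k}H^{n+1}(Y)\cong F^{n-k}IH^{n+1}(Y)$. This space meets $W_nH^{n+1}(Y)$ trivially, so it injects into $H^{n+1}(\hY)$. If $Z$ is finite, then $\cC_Y=\bigoplus_xH^n(L_x)$ and $\partial$ is the coboundary map to $H^{n+1}_c(U)=H^{n+1}(Y)$. Thus $\varphi$ is the map of Theorem~\ref{FLthm}. The constants there are given by $\mu(\omega\otimes v_x^k)=c_x\varepsilon_x$, where $v_x$ is the chosen generator of $T^1_{Y,x}/\mathfrak m_xT^1_{Y,x}$.

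(ii) Friedman and Laza also allow certain compact analytic $Y$ with isolated singularities. The relation extends to that case. The singular germs are algebraic, so Section~\ref{s2} applies to them. If $D\subseteq\hY$ is the exceptional divisor, the role of $G_k(\cM_Y)$ is played by the derived direct image of $\Omega^{n-k}_{\hY}(\log D)[k]$, and the map to $\cQ_Y$ is restriction to $D$. One replaces \eqref{les} by the cohomology sequence of this restriction.
\end{remark}

The theorem bounds the number of directions in which the liminal singularities can be deformed.

\begin{corollary}
In the situation of Theorem~\ref{main}, let $v=\dim\lambda(\TT^1_Y)$ and $w=\dim\Gr_F^kW_{n-1}H^n(Y)$. Then $v\le w$. If $\Lambda$ is irreducible and $v>0$, then $k(v-1)+1\le w$.
\end{corollary}

\begin{proof}
By \eqref{les}, $(\Ker\partial)(n)$ is dual to $\Ker(H^n(Y)\to IH^n(Y))=W_{n-1}H^n(Y)$. So $w=\dim\Ker\varphi$. Let $V=\lambda(\TT^1_Y)$. A general $\lambda_0\in V$ vanishes identically only on those components of $\Lambda$ where all of $V$ does. As $\Lambda$ is reduced, multiplication by $\lambda_0^{k-1}$ embeds $V$ in $\Ker\varphi$. For the second bound, apply repeatedly Hopf's inequality $\dim VV'\ge\dim V+\dim V'-1$, valid for nonzero spaces of sections of line bundles on an integral variety.
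\end{proof}

\subsection{One-parameter families}\label{ss32}

\begin{definition}\label{full}
Let $Y$ be a $k$-Du Bois lci. A section of $\cQ_Y$ is \textsl{full} if it has nonzero image in every quotient mixed Hodge module $\cN$ of $\cC_Y$ with $F_{k-n}\cN\ne0$.
\end{definition}

For hypersurface singularities, $F_{k-n}\cN$ is a quotient of a line bundle on $\Lambda$, and its support is a union of liminal centers in the sense of \cite{P}. So a section is full provided that it vanishes identically on no liminal center contained in $\Lambda$. If all singular points are isolated $k$-liminal hypersurface singularities, then $\lambda(\theta)^k$ is full if and only if $\theta$ is a strong first-order smoothing.

\begin{proposition}\label{strong}
Let $Y$ be as in Theorem~\ref{main}. Let $\cY\to B$ be a flat proper family over a smooth algebraic curve, with fiber $Y$ over $0\in B$ and Kodaira--Spencer class $\theta$. If $\lambda(\theta)^k$ is full, then the fibers over a punctured neighborhood of $0$ are $k$-rational.
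\end{proposition}

\begin{proof}
After shrinking $B$, there is a coordinate $t$ vanishing only at $0$, and $\cY$ is a $k$-Du Bois lci by Theorem~\ref{known}(iv). Dualizing $\Q^H_\cY|Y=\Q^H_Y$ gives an exact sequence of mixed Hodge modules
\begin{equation}\label{loc}
0\to\cM_\cY\to\cM_\cY[t^{-1}]\to\cM_Y(-1)\to0.
\end{equation}
Define $\cN$ by $\cN(-1)=\operatorname{Coker}(\cC_\cY\to\cC_\cY[t^{-1}])$. It is a quotient of $\cM_Y$ supported on $Z$, hence a quotient of $\cC_Y$.

Locally, write $\cY=\{h_1=\dots=h_r=0\}\subseteq X\times B$. Then $Y$ has the equations $h_1,\dots,h_r,t$, and $\theta$ is the deformation which adds a constant to the last one. By Lemma~\ref{koszul}, $\mu(\omega\otimes\theta^k)$ is represented by a multiple of
$$t^{-k-1}\left[\frac{dx\wedge dt}{h_1\cdots h_r}\right].$$
The bracket lies in $E_0\cM_\cY\subseteq\IC_\cY$. So $\lambda(\theta)^k$ maps to zero in $\cN$, and fullness gives $F_{k-n}\cN=0$. Put $l=k-n-1$. By strictness, $F_l(\cC_\cY[t^{-1}])$ is then equal to the image $\overline\cQ$ of $\cQ_\cY=F_l\cC_\cY$.

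Let $s$ be a local section of $E_k\cM_\cY=F_l\cM_\cY$. The image of $s/t$ in $\cM_Y$ lies in $E_k\cM_Y=F_{k-n}\cM_Y$. By the strictness of \eqref{loc}, we can write $s/t=a+b$ with $a\in F_l(\cM_\cY[t^{-1}])$ and $b\in\cM_\cY$. Away from $Y$, both $s/t$ and $a$ are killed by $(h_1,\dots,h_r)^{k+1}$. Since $\cM_\cY$ has no $t$-torsion, this ideal kills $b$. Thus $b\in F_l\cM_\cY$, and $s/t\in F_l(\cM_\cY[t^{-1}])$.

It follows that $t^{-1}\overline\cQ\subseteq\overline\cQ$. By Nakayama's lemma, the coherent sheaf $\overline\cQ$ vanishes near $Y$. After shrinking $B$ again, we have $\cQ_\cY=0$ on $\cY-Y$, that is, $F_l\IC_\cY=E_k\cM_\cY$ there. For all but finitely many $c\in B$, the hypersurface $X\times\{c\}$ is non-characteristic for $\cM_\cY$. Restriction to it is then compatible with $\IC$, $F$ and $E$ \cite[2.25]{S2}, and the fiber over $c$ is $k$-rational by Theorem~\ref{known}(ii).
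\end{proof}

We turn to Theorem~\ref{introopen}. If a deformation is trivialized modulo $t^m$ near a point, its truncation modulo $t^{m+1}$ defines a local section of $T^1_Y$. Two trivializations differ by the exponential of a derivation, which lifts to the next order. So these local sections do not depend on the trivialization, and they glue to the term $\theta$ of order $m$.

\begin{proof}[Proof of Theorem~\ref{introopen}]
Embed $\cY$ in $\PP^{n+r}\times\Delta$, and let $X\subseteq\PP^{n+r}$ be the complement of the non-lci locus of $Y$. Write $\cM$, $\IC$ and $\cC$ for the modules attached to $Y\cap X$. Since $Y$ is Du Bois, the higher direct images of $\cO_\cY$ are locally free near $0$ and commute with base change \cite{DJ}. By duality, $\omega$ extends to a section $\Omega$ of $\omega_{\cY/\Delta}$.

Let $A=\C[t]/(t^{mk+1})$. On $X$ we have a natural inclusion
$$\omega_{\cY_A/A}=\mathcal{E}xt^r(\cO_{\cY_A},\omega_X\otimes A)\subseteq\cH^r_{Y\cap X}(\omega_X)\otimes A.$$
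So $\Omega=\sum_it^i\Omega_i$, where the $\Omega_i$ are global sections of the $\cD$-module $\cM$. We claim that, on $Y^\circ$,
\begin{equation}\label{leading}
\Omega\longmapsto\frac{t^{mk}}{k!}\,\rho(\omega\otimes\theta^k)\quad\text{in }\cC\otimes A.
\end{equation}

This can be checked analytically near a point. A trivialization modulo $t^m$ lifts to an automorphism $\exp(\zeta)$ of $X\times\Spec A$, with $\zeta\in T_X\otimes tA$. This automorphism acts on $\cM\otimes A$ by the exponential of the Lie derivative. So it preserves $\IC\otimes A$ and acts trivially on $\cC\otimes t^{mk}A$. We may therefore assume that the equations of $\cY_A$ are $f_i+t^mh_i$, so that $\theta=\sum_i(h_i|_{t=0})y_i$. For some unit $u$,
$$\Omega=\left[\frac{u\,dx}{\prod_i(f_i+t^mh_i)}\right]=\sum_{|\beta|\le k}t^{m|\beta|}\,\frac{u\,h^\beta}{\beta!}\,\delta_\beta.$$
The terms with $|\beta|<k$ lie in $E_{k-1}\otimes A\subseteq\IC\otimes A$. The remaining terms give \eqref{leading}, by the multinomial theorem.

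A global section of a right $\cD$-module defines a class in $\HH^0$ of its de Rham complex. By \eqref{leading}, Lemma~\ref{koszul} and Theorem~\ref{local}, the class of $\lambda(\theta)^k$ in $H^0(Y^\circ;\cC)$ is the image of a multiple of $[\Omega_{mk}]\in H^0(Y^\circ;\cM)$. Hence it is killed by $\partial$.
\end{proof}

When $T^1_Y$ is a line bundle on $\Lambda$, no information is lost in passing from $\theta$ to $\lambda(\theta)$. We then get an obstruction to all projective smoothings.

\begin{corollary}\label{doubleloci}
Let $Y$ be a canonical Calabi--Yau variety, all of whose singularities are analytically products of a manifold and a node of dimension $2k+1$. If $Y$ has a projective deformation whose nearby fibers are $k$-rational, for instance smooth, then $\Ker\varphi$ contains a full section.
\end{corollary}

\begin{proof}
Here $\Lambda=Z$ is smooth and $T^1_Y=\cO_\Lambda(1)$. We have $\cC_Y=\bigoplus_S\cC_S$, where $S$ runs over the components of $Z$ and $\cC_S$ is a shifted local system of rank one on $S$. So a section is full if and only if it is nonzero on every $S$. It suffices to find, for each $S$, an element of $\Ker\varphi$ which is nonzero on $S$.

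By the Morse lemma with parameters, near a point of $S$ the family has the form $\sum x_i^2=h(z,t)$, where $z$ is a coordinate system on $S$ and $h(z,0)=0$. By hypothesis $h\not\equiv0$. Let $m$ be the least order of vanishing in $t$ of these functions. The term $\theta$ of order $m$ is a nonzero section of $T^1_Y|S$.

As $Y$ is an lci, $\Omega_{mk}$ is defined on all of $Y$ and gives an element of $\Ker\partial$. By \eqref{leading} with $Y^\circ=U\cup S$, its component in $H^0(Y;\cC_S)$ is a nonzero multiple of $\lambda(\theta)^k\in F^{n-k}H^0(Y;\cC_S)$. The projection $\Ker\partial\to H^0(Y;\cC_S)$ is strict for $F$. So some element of $F^{n-k}\Ker\partial=\Ker\varphi$ has the same component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introone}]
Embed $Y$ by the complete linear system of a very ample line bundle with vanishing $H^1$. Since $H^2(Y;\cO_Y)=0$, the bundle and its sections extend to every small deformation. So all small deformations are projective, and the Hilbert scheme is formally smooth over the deformation functor of $Y$. That functor is unobstructed for every canonical Calabi--Yau variety with $1$-Du Bois lci singularities, isolated or not \cite[Corollary 1.5]{FL2}. Hence every $\theta\in\TT^1_Y$ is the Kodaira--Spencer class of a projective family over a smooth algebraic curve.

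By Theorem~\ref{main}(iii), a full section in $\Ker\varphi$ is $\lambda(\theta)$ for some $\theta$, and Proposition~\ref{strong} applies. The converse is Corollary~\ref{doubleloci}.
\end{proof}

\subsection{Examples}\label{ss33}
We first compute the relation in a case where $Z$ has positive dimension.

\begin{example}
Let $R\subseteq\PP^{k+2}$ be a smooth quadric, and let $u_0,\dots,u_k$ be linear forms which cut out two reduced points of $R$. For $s\ge2$, let $X=\PP(\cO_R^{s+1}\oplus\cO_R(1)^{k+1})$, with fiber coordinates $y_0,\dots,y_s,v_0,\dots,v_k$. The tautological bundle $\cO_X(1)$ is globally generated, and $\omega_X=\cO_X(-s-k-2)$. Let $Y$ be defined by $\sum u_iv_i$ and a general section of $\cO_X(s+k+1)$. It is a Calabi--Yau variety of dimension $s+2k$.

We have $Y\cap\{v=0\}=R\times S$, where $S\subseteq\PP^s$ is a smooth hypersurface with $\omega_S=\cO_S(k)$. The singular locus consists of the two copies of $S$ where $u=0$. Along them $Y$ has transversal nodes of dimension $2k+1$, and $T^1_Y=\cO_S(1)$.

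A small sphere in $R$ around either point generates $H_{2k+1}$ of the link of the node. So, up to a Tate twist, $H^0(Y;\cC_Y)=H^{s-1}(S)^{\oplus2}$. The map from $H^0(Y;\cM_Y)$ is restriction to $(R-\{u=0\})\times S$, followed by integration over the two spheres. Their sum is a boundary, so $\Ker\partial$ projects injectively to the first summand. On the other hand, adding a linear form $\ell(y)$ to $\sum u_iv_i$ gives $\lambda=(\ell,\ell)$. Hence $\Ker\varphi$ is the diagonal in $H^0(S;\cO_S(k))^{\oplus2}$.

If $\lambda(\theta)=(\ell_1,\ell_2)$, then Theorem~\ref{main}(ii) gives $\ell_1\ell^{k-1}=\ell_2\ell^{k-1}$ for all $\ell$. Thus the image of $\TT^1_Y$ in $H^0(Y;T^1_Y)$ is exactly the diagonal.
\end{example}

The remaining examples have their singular point at a base point of an anticanonical system. For the connection between weighted complete intersections and Frobenius numbers, see \cite{PST}.

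Let $p,q\ge2$ be coprime, with $d=pq-p-q\ge3$. Call a positive integer a \textsl{gap} if it is not in the semigroup generated by $p$ and $q$. By Sylvester's theorem, $e$ is a gap if and only if $d-e$ is in the semigroup. In particular $d$ is a gap, and hence so is every divisor of $d$. Give $x_1,\dots,x_{2d},y,z$ the weights $1,\dots,1,p,q$, and for each gap $e$ choose a monomial $m_e(y,z)$ of degree $d-e$. Set
$$X=\Big\{y^q-z^p+\sum_ix_i^{pq}=0\Big\}\subseteq\PP=\PP(1^{2d},p,q).$$
This hypersurface is quasi-smooth and misses the two points of $\PP$ with nontrivial stabilizer. So it is smooth of dimension $2d$, and $\omega_X=\cO_X(-d)$. The locus $\{x=0\}$ in $X$ is a single point $P$. It is the only base point of $|\cO_X(d)|$, because $d$ is a gap. Near $P$ we may set $z=1$ and $y=(1-\sum x_i^{pq})^{1/q}$, and use the $x_i$ as coordinates.

\begin{lemma}\label{construction}
Let $e_1,\dots,e_{2d}\ge2$ be gaps with $\sum1/e_i=k+1$, and let $Y_0\subseteq X$ be defined by
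$$f=\sum_i\big(a_im_{e_i}x_i^{e_i}+b_ix_i^d\big)$$
with general constants $a_i,b_i$. Then $Y_0$ is a canonical Calabi--Yau variety whose only singular point is $P$, where it has the $k$-liminal singularity $\sum x_i^{e_i}=0$. It is smoothable, but it has no strong first-order smoothing.
\end{lemma}

\begin{proof}
By Bertini's theorem, $Y_0$ is smooth away from $P$. Near $P$ we have $f=\sum u_ix_i^{e_i}$ with units $u_i$, which can be absorbed into the coordinates. The minimal exponent is $\sum1/e_i=k+1$. The section $m_1x_1$ has nonzero differential at $P$, so the general member of $|\cO_X(d)|$ is smooth. Thus $Y_0$ is smoothable.

The graded coordinate ring of $Y_0$ is a complete intersection of dimension $2d\ge6$. So $H^1(\cO_{Y_0}(a))=H^2(\cO_{Y_0}(a))=0$ for all $a$, and every section of $\cO_{Y_0}(a)$ is a polynomial. By the Euler sequence, $H^1(Y_0;T_\PP|Y_0)=0$. Hence every first-order deformation is obtained by adding polynomials $h_1$, $h_2$ of degrees $pq$, $d$ to the two equations. The differential of $f$ on $\PP$ vanishes at $P$, so the image of this deformation in $T^1_{Y_0,P}/\mathfrak m_PT^1_{Y_0,P}$ is $h_2(P)$. This is zero because $d$ is a gap.
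\end{proof}

\begin{proof}[Proof of Theorem~\ref{nocriterion}]
Choose coprime $p,q\ge5$, both congruent to $2$ modulo $3$, with $2d\ge3(k-1)$. Then $3$ divides $d$, and $2$, $d/3$ and $d$ are gaps. Take $2(k-1)$ of the exponents equal to $2$, including $e_1$ and $e_2$. Take $k-1$ of them equal to $d/3$, and the rest equal to $d$. Then
$$\sum_i\frac1{e_i}=(k-1)+\frac{3(k-1)}d+\frac{2d-3(k-1)}d=k+1.$$
Let $Y_0$ be given by Lemma~\ref{construction}, and consider $f_\tau=f+m_1(\tau_1x_1+\tau_2x_2)$ for small $\tau\in\C^2$. These hypersurfaces are smooth outside a small neighborhood of $P$. Since $pq>e_i$, near $P$ we can write
$$f_\tau=h_\tau(x_1,x_2)+\sum_{i\ge3}u_i(x,\tau)x_i^{e_i},\qquad h_\tau=\tau_1x_1+\tau_2x_2+a_1x_1^2+a_2x_2^2+O(|x|^3),$$
with units $u_i$. By the Morse lemma with parameters, there are coordinates $\tilde x_i$, depending holomorphically on $\tau$, in which
$$f_\tau=c(\tau)+\sum_i\tilde x_i^{e_i},\qquad c(\tau)=-\frac{\tau_1^2}{4a_1}-\frac{\tau_2^2}{4a_2}+O(|\tau|^3).$$
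The curve $c(\tau)=0$ has two smooth branches at the origin. Parametrize one of them by $s\in\Delta$. The resulting family $Y_s$ is locally trivial, and $Y_s$ has a single singular point $P_s$.

For $s\ne0$ we have $df_\tau(P)\ne0$, so $P_s\ne P$. Hence some section of $\cO_X(d)$ does not vanish at $P_s$, and it defines a strong first-order smoothing of $Y_s$. By Lemma~\ref{construction}, $Y_0$ is smoothable but has no strong first-order smoothing. Finally, Theorem~\ref{main} gives $\varphi=0$ for $Y_s$ when $s\ne0$. The family is topologically trivial, compatibly with its analytic trivialization near the singular point, so $\varphi=0$ for $Y_0$ as well.
\end{proof}

\begin{example}\label{lastex}
Two small cases of Lemma~\ref{construction} delimit Corollary~\ref{doubleloci}.

For $(p,q)=(3,4)$ and all $e_i=2$, we get a complete intersection of degrees $5$ and $12$ in $\PP(1^{10},3,4)$. It is a Calabi--Yau ninefold with one node, and it is smoothable without having a first-order smoothing. So the corollary applies to smoothings which are not detected at first order.

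For $(p,q)=(2,5)$ and all $e_i=3$, we get a fivefold of degrees $3$ and $10$ in $\PP(1^6,2,5)$. Its singular point is the cone over a cubic fourfold, which is $1$-liminal. It has no strong first-order smoothing, so $\Ker\varphi=0$ by Theorem~\ref{main}(iii). Nevertheless it is smoothable. Thus the corollary does not extend to all liminal singularities.
\end{example}

\end{document}
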